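\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cD}{\mathcal D}

\title{Ternary polynomial relations and Dedekind symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of Bachmann and van Ittersum, Ilin and Ono showed
that in characteristic zero the polynomial solutions of
\[
 f(x,y,z)=f(y,z,x),\qquad f(x,y,z)+f(-y,x-y,z)+f(y-x,-x,z)=0
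\]
contain no monomial divisible by $xyz$ and no monomial of odd degree.
Their proof rests on the cohomology of arithmetic groups and on automorphic
forms. We give a short elementary proof. A Euclidean algorithm expresses
each solution through a ternary Dedekind symbol. This symbol extends to a
Lipschitz function on a two-dimensional torus, and its functional equations
confine its Fourier coefficients to the coordinate axes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The period polynomial of a cusp form on $\SL_2(\ZZ)$ obeys a two-term and
a three-term functional equation. Bachmann and van Ittersum asked what
happens when the three-term equation is imposed on a cyclically symmetric
polynomial in three variables \cite[p.~481]{ABBI26}. Given a field $F$ of
characteristic zero, we call $f\in F[x,y,z]$ a \emph{solution} if
\begin{equation}\label{eq:cyclic}
 f(x,y,z)=f(y,z,x)
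\end{equation}
and
\begin{equation}\label{eq:norm}
 f(x,y,z)+f(-y,x-y,z)+f(y-x,-x,z)=0.
\end{equation}
They conjectured that rational solutions are sums of polynomials in two
variables. Ilin and Ono settled the conjecture in the following stronger
form \cite[Theorem~1.1]{IO}. Our purpose is to prove their theorem by
elementary means.

\begin{theorem}[Ilin--Ono]\label{thm:main}
If $f$ is a solution over a field $F$ of characteristic zero, then
$\partial_x\partial_y\partial_zf=0$. In other words, there are binary
polynomials $P,Q,R$ over $F$ for which
\[
 f(x,y,z)=P(x,y)+Q(y,z)+R(z,x).
\]
If $f$ is homogeneous of odd degree, then $f=0$.
\end{theorem}

A few more lines recover their classification
\cite[Theorem~1.2 and Corollary~1.3]{IO}. A \emph{normalized period
polynomial} is a polynomial $q\in F[x,y]$ with
\begin{equation}\label{eq:period}
\begin{gathered}
 q(x,0)=q(0,y)=0,\qquad q(x,y)+q(-y,x)=0,\\
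 q(x,y)+q(-y,x-y)+q(y-x,-x)=0.
\end{gathered}
\end{equation}

\begin{theorem}[Ilin--Ono]\label{thm:classification}
The solutions are exactly the polynomials
\begin{equation}\label{eq:cyclic-sum}
 f(x,y,z)=q(x,y)+q(y,z)+q(z,x)
\end{equation}
with $q$ a normalized period polynomial, and then $q(x,y)=f(x,y,0)$.
Such an $f$ is symmetric if and only if $q$ is odd in each variable, and
alternating if and only if $q$ is even in each variable.
\end{theorem}

The following example is not used in the proofs, but it shows what to
look for.

\begin{example}
Let $q$ be a homogeneous normalized period polynomial of degree $n$ with
real coefficients. The Eichler integrals of cusp forms of weight $n+2$
provide a continuous function $\psi$ of period one such that
$q(x,y)=y^n\psi(x/y)-x^n\psi(-y/x)$. If $G(x,y)=\psi(y)-\psi(-x)$, then
\eqref{eq:cyclic-sum} becomes
\[
 f(x,y,z)=z^nG\Bigl(\frac xz,\frac yz\Bigr)
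         +x^nG\Bigl(\frac yx,\frac zx\Bigr)
         +y^nG\Bigl(\frac zy,\frac xy\Bigr).
\]
Here $G$ is doubly periodic, and it is a function of $x$ plus a function
of $y$.
\end{example}

\subsection*{Method of proof}
The only earlier proof known to us is that of \cite{IO}. It attaches to a
solution a functional on part of the Tits building, extends the functional
to the whole building, and applies a vanishing theorem for inner
cohomology. The extension is treated case by case, according to symmetry
and parity, using Eisenstein series, Hecke operators, modular $L$-values,
and a computation modulo four.

We instead construct the function $G$ of the example directly from an
arbitrary solution, and then show that its variables separate. All
symmetry types and both parities are handled together. After the
preliminaries of Section~\ref{sec:prelim}, there are three steps.
Section~\ref{sec:symbol} defines $G$ at a dense set of rational points by
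induction on a determinant. Section~\ref{sec:lipschitz} shows that the
resulting recursion contracts Lipschitz constants by a factor $2^{5-n}$ in
degree $n$, so that $G$ is Lipschitz. Section~\ref{sec:fourier} shows that
the Fourier coefficients of $G$ off the axes form, up to signs, a flow on
a forest. Those of a Lipschitz function decay too quickly to carry a
nonzero flow. Both theorems follow in Section~\ref{sec:conclusion}.

Several ideas are borrowed. The notion of a good vector, and the reading
of \eqref{eq:norm} as a relation among good bases, come from
\cite[Section~3]{IO}, which builds on work of Bykovskii \cite{Bykovskii}
and Church--Putman \cite{ChurchPutman}. Our Proposition~\ref{prop:symbol}
takes the place of the presentation in \cite[Proposition~3.1]{IO}, and is
proved by lowering determinants in the manner of Ash--Rudolph
\cite{AshRudolph}. For symmetric solutions, the divisibility in
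Lemma~\ref{lem:divisible} and the antidifference \eqref{eq:H} also appear
in \cite{IO}. In two variables, Fukuhara \cite{Fukuhara} reconstructed
Dedekind symbols from their reciprocity laws, and Bettin--Drappeau
\cite{BettinDrappeau} obtained continuity properties of such functions by
iterating the reciprocity law. The last estimate of
Section~\ref{sec:fourier} is a cutset argument of the type introduced by
Nash-Williams \cite{NashWilliams}.

No result of these papers is assumed. We use only Fej\'er's theorem and
the following consequence of Parseval's identity, applied to difference
quotients: the Fourier coefficients $c(\xi)$ of a Lipschitz function on a
torus satisfy
\begin{equation}\label{eq:energy}
 \sum_\xi|\xi|^2|c(\xi)|^2<\infty.
\end{equation}
On a circle, \eqref{eq:energy} and the Cauchy--Schwarz inequality make the
Fourier series absolutely convergent.

\section{Polynomial preliminaries}\label{sec:prelim}

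We rewrite the two equations as one cocycle relation and use it to dispose
of small degrees. Until Section~\ref{sec:conclusion}, we fix a homogeneous
solution $f\in\QQ[x,y,z]$ of degree $n$.

Let $\ell:\ZZ^3\to\ZZ/3\ZZ$ be the sum of the coordinates. A vector
$v\in\ZZ^3$ is \emph{good} if it is primitive and $\ell(v)\ne0$. A good
vector is \emph{normalized} if $\ell(v)=1$, so exactly one of $\pm v$ is
normalized. A \emph{basis} always means a basis of $\ZZ^3$.

For $X\in\QQ^3$, we define a function $\varphi_X$ on triples of good
vectors of determinant $0$ or $\pm1$. It is zero in determinant $0$. On
normalized triples of determinant $1$, it is
\[
 \varphi_X(v_1,v_2,v_3)=f(x,y,z),\qquad\text{where }X=xv_1+yv_2+zv_3.
\]
By \eqref{eq:cyclic}, this extends uniquely to a function that is
alternating and does not depend on the signs of the vectors. For
alternating functions of pairs and of triples, we use the usual
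coboundaries
\begin{align*}
 \delta E(u,v,t)&=E(u,v)+E(v,t)+E(t,u),\\
 \delta\varphi(a,b,c,d)
   &=\varphi(b,c,d)-\varphi(a,c,d)+\varphi(a,b,d)-\varphi(a,b,c),
\end{align*}
and the formal identity $\delta\delta=0$.

\begin{lemma}\label{lem:cocycle}
If $a,b,c,d$ are good vectors, any three of which have determinant $0$ or
$\pm1$, then $\delta\varphi_X(a,b,c,d)=0$.
\end{lemma}
\begin{proof}
We may assume that the vectors are normalized and that one of the
determinants is nonzero. Cramer's rule gives a nontrivial linear relation
with coefficients $0,\pm1$. Applying $\ell$ shows that their sum is
divisible by three. After reordering, the relation is therefore
\[
 a=b,\qquad a+b+c=0,\qquad\text{or}\qquad a+b=c+d.
\]
The first case follows from alternation. In the second, we may assume that
$\det(a,b,d)=1$. For $X=xa+yb+zd$, the terms $\varphi_X(a,b,d)$,
$\varphi_X(c,a,d)$, and $\varphi_X(b,c,d)$ are the three terms of
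\eqref{eq:norm}, while $\varphi_X(a,b,c)=0$. In the third case, the vector
$t=-a-b=-c-d$ is good and normalized. Replacing any one of $a,b,c,d$ by
$t$ gives a quadruple of the second kind. The claim then follows from
$\delta\delta\varphi_X(t,a,b,c,d)=0$.
\end{proof}

A \emph{frame} is a basis $(u,v,b)$ of determinant one with
$\ell(u)=\ell(v)=1$ and $\ell(b)=0$. An example is $(e_1,e_2,e_3-e_1)$.
For a frame and $X=xu+yv+zb$, we have
\begin{equation}\label{eq:frame-values}
 \varphi_X(u,v,u+b)=f(x-z,y,z),\qquad \varphi_X(u,v,v+b)=f(x,y-z,z).
\end{equation}

\begin{lemma}\label{lem:divisible}
The product $(x+y)(y+z)(z+x)$ divides $f$. If $n\le5$, then $f=0$.
\end{lemma}
\begin{proof}
Take a frame and $X=yv+zb$. Lemma~\ref{lem:cocycle} for $(u,v,u+b,v+b)$
reads
\[
 -f(0,y-z,z)+f(y-z,y,z-y)+f(0,y-z,z)-f(-z,y,z)=0.
\]
Thus the polynomial $f(-z,y,z)$ is invariant under $z\mapsto z-y$, and so
it equals $f(0,y,0)=f(0,0,y)$. This is zero by \eqref{eq:norm}. Hence
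$z+x$ divides $f$, and \eqref{eq:cyclic} supplies the other two factors.

Suppose that $n\le5$, and write $f=(x+y)(y+z)(z+x)h$. The form $h$ is
cyclic of degree at most two. It is therefore symmetric, and it is
determined by its degree and $h(1,0,z)$. Equation~\eqref{eq:norm} at
$(1,0,z)$ gives
\[
 z(z+1)h(1,0,z)=(z-1)^2h(-1,-1,z).
\]
It follows that $h(1,0,z)=\lambda(z-1)^2$ for a constant $\lambda$, and so
$h=\lambda(x^2+y^2+z^2-2xy-2yz-2zx)$. The same equation now says that
$\lambda z(z+1)=\lambda z(z+4)$. Hence $\lambda=0$.
\end{proof}

From now on, we assume that $n\ge6$.

\section{A ternary Dedekind symbol}\label{sec:symbol}

We show that $\varphi_X$ has a canonical primitive when $X$ is good, and
then write this primitive in coordinates.

An \emph{edge} is a pair of good vectors that is part of a basis. A
\emph{triangle} is a triple of good vectors that is either a basis or
\emph{flat}, meaning of the form $(u,v,\pm u\pm v)$ for an edge $(u,v)$.

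\begin{proposition}\label{prop:symbol}
Let $X$ be a good vector. There is a unique $\QQ$-valued function $E_X$ on
edges, alternating and independent of the signs of the vectors, such that
$\delta E_X=\varphi_X$ on all triangles and $E_X(u,v)=0$ whenever
$\det(u,v,X)=0$.
\end{proposition}
\begin{proof}
We drop the subscript $X$. The \emph{height} of an edge $(u,v)$ is
$|\det(u,v,X)|$, and the height of a triangle is the largest height of its
edges. The edges of a flat triangle have equal heights. The heights of the
edges of a basis are the absolute values of the coordinates of $X$ in that
basis.

Put $E=0$ in height zero. Triangles of height zero are flat, so
$\delta E=\varphi$ on them. Now let $h\ge1$, and suppose that $E$ is
defined and satisfies $\delta E=\varphi$ in heights less than $h$. An
\emph{apex} of an edge $(u,v)$ of height $h$ is a good vector $t$ such
that $(u,v,t)$ is a basis whose other two edges have height less than $h$.
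Given an apex, we are forced to set
\begin{equation}\label{eq:apex}
 E(u,v)=\varphi(u,v,t)-E(v,t)-E(t,u).
\end{equation}

\smallskip\noindent\emph{Existence of an apex.}
Normalize $u$ and $v$, so that $u+v$ is good and $u-v$ is not. The integral
points of the affine plane $\Pi=X/h+\RR u+\RR v$ form a coset of
$\ZZ u+\ZZ v$. Up to sign, they are all the vectors that complete $(u,v)$
to a basis. If $t$ is one of them and $X/h=t+\alpha u+\beta v$, then
\[
 |\det(v,t,X)|=h|\alpha|,\qquad |\det(u,t,X)|=h|\beta|,\qquad
 |\det(u+v,t,X)|=h|\alpha-\beta|.
\]
Triangulate $\Pi$ by the lines through its integral points in the
directions $u$, $v$, and $u+v$. Consider the smallest closed cell that
contains $X/h$. At each of its vertices $t$, the numbers $|\alpha|$,
$|\beta|$, and $|\alpha-\beta|$ are less than one. One of these vertices
is good. Indeed, if the cell is a point, then that point is $X$, because
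$X$ is primitive. Otherwise, two vertices differ by a good vector, and
$\ell$ cannot vanish on both. We have found a common apex for all three
edges of the flat triangle $(u,v,u+v)$.

\smallskip\noindent\emph{Independence of the apex.}
Let $t$ and $t'=t+iu+jv$ be distinct apexes of $(u,v)$ in $\Pi$, with
$\alpha,\beta$ as above. Since $|\alpha|<1$ and $|\alpha-i|<1$, we have
$i\in\{0,\pm1\}$ and $i\alpha\ge0$. Likewise, $j\in\{0,\pm1\}$ and
$j\beta\ge0$. Therefore
\[
 |\det(t,t',X)|=h|i\beta-j\alpha|\le h\max(|\alpha|,|\beta|)<h.
\]
Thus $(u,t,t')$ and $(v,t,t')$ are triangles of height less than $h$.
Lemma~\ref{lem:cocycle} and the induction hypothesis give
\begin{align*}
 \varphi(u,v,t)-\varphi(u,v,t')
  &=\delta E(v,t,t')-\delta E(u,t,t')\\
  &=E(v,t)+E(t,u)-E(v,t')-E(t',u).
\end{align*}
Hence \eqref{eq:apex} defines $E$ in height $h$. The result is alternating
and independent of signs.

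\smallskip\noindent\emph{Triangles of height $h$.}
Put $D=\varphi-\delta E$ on the triangles of height at most $h$. By
Lemma~\ref{lem:cocycle}, if the four faces of a quadruple are such
triangles and $D$ vanishes on three of them, then it vanishes on the
fourth. By construction, $D$ vanishes on the bases with at most one edge
of height $h$. Adjoining a common apex shows that it vanishes on flat
triangles.

For the remaining bases $(v_1,v_2,v_3)$, we use induction on the number of
edges of height $h$. After permuting the vectors and changing signs, we
have $X=hv_1+hv_2+zv_3$ with $0\le z\le h$. If $t=v_1+v_2$ is good, adjoin
it. One new face is flat of height $z$, and the other two are bases with
edge heights $0,h,z$. If $v_1+v_2$ is not good, then $z>0$ because $X$ is
good, and we adjoin the good vector $t=v_1+v_2+v_3$. The new edges have
heights $h-z$, $h-z$, and $0$, so each new face is a basis with at most
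one edge of height $h$. In both cases $D$ vanishes on the three new faces,
and hence on $(v_1,v_2,v_3)$.
\end{proof}

Let $\Omega\subset\QQ^3$ be the set of nonzero rational multiples of
integer triples $(x,y,z)$ with $3\nmid x+y$. These are the coordinates, in
any frame, of the nonzero rational multiples of good vectors. Put
\[
 \Lambda=\{(i,j)\in\ZZ^2:3\mid i+j\}=\ZZ(1,-1)+\ZZ(3,0).
\]

\begin{corollary}\label{cor:g}
There is a function $g:\Omega\to\QQ$, homogeneous of degree $n$ under
$\QQ^\times$ and zero when $z=0$, that satisfies
\begin{gather}
 g(x+iz,y+jz,z)=g(x,y,z)=-g(y,x,-z)\qquad((i,j)\in\Lambda),
   \label{eq:g-symmetry}\\
 g(x,y,z)+g(-y,x-y,z)+g(y-x,-x,z)=0,\label{eq:g-norm}\\
 g(x,y,z)-g(x,y,z-x)=f(x-z,y,z)-g(z,x+y-z,y),\label{eq:g-x}\\
 g(x,y,z)-g(x,y,z-y)=f(x,y-z,z)+g(z,x+y-z,-x).\label{eq:g-y}
\end{gather}
If $(x,y,z)\in\Omega$, then every argument of $g$ in these identities lies
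in $\Omega$.
\end{corollary}
\begin{proof}
Uniqueness in Proposition~\ref{prop:symbol} gives $E_{-X}=(-1)^nE_X$, so
we may define $E_{\lambda X}=\lambda^nE_X$ for $\lambda\in\QQ^\times$. It
also gives $E_{\gamma X}(\gamma u,\gamma v)=E_X(u,v)$ for every
$\gamma\in\SL_3(\ZZ)$ that preserves $\ell$. Any two frames differ by such
a $\gamma$. Therefore
\[
 g(x,y,z)=E_X(u,v),\qquad X=xu+yv+zb,
\]
does not depend on the frame $(u,v,b)$. The same vector $X$ has the
following coordinates in other frames.
\[
\begin{array}{c|c@{\qquad}c|c}
 \text{frame}&\text{coordinates}&\text{frame}&\text{coordinates}\\ \hline
 (u,v,b-iu-jv)&(x+iz,y+jz,z)&(v,u,-b)&(y,x,-z)\\
 (-u-v,u,b)&(-y,x-y,z)&(v,-u-v,b)&(y-x,-x,z)\\
 (u+b,v,b)&(x,y,z-x)&(u+b,u,v-u)&(z,x+y-z,y)\\
 (u,v+b,b)&(x,y,z-y)&(v+b,v,v-u)&(z,x+y-z,-x)
\end{array}
\]
The first row gives \eqref{eq:g-symmetry}. By the other three rows and
\eqref{eq:frame-values}, the identities \eqref{eq:g-norm}--\eqref{eq:g-y}
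say that $\delta E_X=\varphi_X$ on the triangles $(u,v,-u-v)$,
$(u,v,u+b)$, and $(u,v,v+b)$, respectively.
\end{proof}

\section{Lipschitz continuity}\label{sec:lipschitz}

We now iterate \eqref{eq:g-x} to pass from rational to real points.
Throughout, $|\cdot|$ denotes the maximum norm, and a sum over $0\le i<k$
with $k<0$ means minus the sum over $k\le i<0$. Constants, including
implied ones, depend only on $f$.

The set $\cD=\{p\in\QQ^2:(p,1)\in\Omega\}$ is dense in $\RR^2$ and does
not contain the origin. Put $G(p)=g(p,1)$ for $p\in\cD$, so that
$g(a,c)=c^nG(a/c)$ when $(a,c)\in\Omega$ and $c\ne0$. By
\eqref{eq:g-symmetry}, the function $G$ is $\Lambda$-periodic and
\begin{equation}\label{eq:mirror}
 G(-y,-x)=(-1)^{n+1}G(x,y).
\end{equation}

\begin{proposition}\label{prop:lipschitz}
The function $G$ is bounded and Lipschitz on $\cD$.
\end{proposition}
\begin{proof}
\smallskip\noindent\emph{The recursion.}
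By Lemma~\ref{lem:divisible}, the polynomial $f(x-z,y,z)$ is divisible by
$x$. The polynomials $(z^{j+1}-(z-x)^{j+1})/x$ with $j\ge0$ have leading
terms $(j+1)z^j$, so they form a basis of $\QQ[x,y,z]$ over $\QQ[x,y]$.
Hence there is a homogeneous polynomial $H$ of degree $n$ with
\begin{equation}\label{eq:H}
 H(x,y,z)-H(x,y,z-x)=f(x-z,y,z).
\end{equation}
Let $p=(x,y)\in\cD$, and put $z_i=1-ix$. For any integer $k$, summing
\eqref{eq:g-x} over $z=z_i$ gives
\begin{equation}\label{eq:recursion}
 G(p)=H(p,1)-H(p,z_k)+g(x,y,z_k)-\sum_{0\le i<k}g(z_i,y-z_{i+1},y).
\end{equation}
Unless we say otherwise, $k$ is an integer nearest to $1/x$, so that
$|z_k|\le|x|/2$.

Call $p$ \emph{reduced} if $|x|\le3/2$ and $|y|\le\min(|x|,1/2)$. Every
point of $\cD$ can be made reduced by a translation in $\Lambda$, followed
if necessary by $(x,y)\mapsto(-y,-x)$. These maps preserve distances and
denominators, and they preserve $G$ up to a constant sign. If $p$ is
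reduced, then $x\ne0$, $k\ne0$, and $|z_k|\le1/2$. (For $|x|>1$, we have
$|z_k|=|x|-1$.) Consequently, $0\le ix\le3/2$ for every $i$ between $0$
and $k$, inclusive. In particular, $|ky|\le3/2$, and so
\begin{equation}\label{eq:contraction}
 |z_k|^m+|k|\,|y|^m\le2^{2-m}\qquad(m\ge1).
\end{equation}

\smallskip\noindent\emph{Boundedness.}
Let $C$ bound $|H(p,1)-H(p,z_k)|$ for reduced $p$. We prove that
$|G(p)|\le2C$ by induction on the least common denominator $d$ of $x$ and
$y$. We may assume that $p$ is reduced. Each value $g(a,c)$ on the right
of \eqref{eq:recursion} has $(a,c)\in d^{-1}\ZZ^3$ and $|c|\le1/2$. It is
therefore zero, or it is $c^nG(a/c)$ with $a/c$ of denominator at most
$d/2$. By \eqref{eq:contraction}, we get
$|G(p)|\le C+2^{2-n}\cdot2C\le2C$.

\smallskip\noindent\emph{Behavior at the origin.}
For $p\in\cD$ with $|p|\le1$ in the cone $|y|\le2|x|$, boundedness and
\eqref{eq:recursion} give
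\[
 G(p)-H(p,1)=O(|x|^n+|k|\,|y|^n)=O(|p|^{n-1}).
\]
Thus there is an affine function $A$ such that, for these points,
\begin{equation}\label{eq:origin}
 G(p)=A(p)+O(|p|^2).
\end{equation}
By \eqref{eq:mirror}, the same holds in the cone $|x|\le2|y|$ with a
second affine function. The two cones share an open subcone, in which
$\cD$ is dense, so the two affine functions agree. Since
\eqref{eq:origin} is trivial for $|p|\ge1$, it holds on all of $\cD$.

\smallskip\noindent\emph{The Lipschitz bound.}
For $\eta>0$, boundedness makes
\[
 M=\sup_{p,p'\in\cD}\frac{|G(p)-G(p')|}{|p-p'|+\eta}
\]
finite. Writing $\rho=|p-p'|$, we claim that
\begin{equation}\label{eq:improve}
 |G(p)-G(p')|\le O(\rho)+2^{5-n}M(\rho+\eta),
\end{equation}
with an implied constant independent of $\eta$. Since $n\ge6$, this gives
$M\le O(1)+M/2$, and the proposition follows as $\eta\to0$.

To prove the claim, we may assume that $p=(x,y)$ is reduced, so that
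$|p|=|x|$. If $\rho\ge1$, use boundedness. If $x^2\le\rho<1$, then
$|p|^2$ and $|p'|^2$ are at most $4\rho$, and \eqref{eq:origin} gives
$G(p)-G(p')=O(\rho)$.

Suppose then that $\rho<x^2$. Apply \eqref{eq:recursion} at $p$ and at
$p'=(x',y')$, both times with the integer $k$ belonging to $p$, and put
$z_i'=1-ix'$. We have $\rho\le|k|\rho\le\frac32|x|$ and
$|z_k-z_k'|\le|k|\rho$. Hence $x',y',z_k'$, like $x,y,z_k$, are $O(|x|)$.
It follows that $H(p,1)-H(p',1)=O(\rho)$, and that
\begin{equation}\label{eq:lower-order}
 |H(p,z_k)-H(p',z_k')|+|z_k^n-(z_k')^n|+|k|\,|y^n-(y')^n|
   =O(|x|^{n-1}|k|\rho)=O(\rho).
\end{equation}

It remains to compare the values of $g$. For $(a,c),(a',c')\in\Omega$ with
$|c|\le1$, we have
\begin{equation}\label{eq:compare}
 |g(a,c)-g(a',c')|
   \le2C\,|c^n-(c')^n|+M|c|^{n-2}\bigl(|c'a-ca'|+\eta\bigr).
\end{equation}
This is clear if $cc'=0$. Otherwise, put $\mu=\min(|c|,|c'|)$. The left
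side is at most $2C|c^n-(c')^n|+\mu^n|G(a/c)-G(a'/c')|$, and
$|a/c-a'/c'|\le|c'a-ca'|/\mu^2$, which proves \eqref{eq:compare}.

For corresponding terms of the two recursions, each coordinate of
$c'a-ca'$ is either $x-x'$ or $\pm(y'z_i-yz_i')$ with $i$ between $0$ and
$k$. Since $|y|\le|x|$ and $0\le ix\le3/2$, we have
\[
 |y'z_i-yz_i'|=|(y'-y)z_i+iy(x'-x)|\le(|1-ix|+ix)\rho\le2\rho.
\]
Summing \eqref{eq:compare} over the terms and using
\eqref{eq:lower-order}, we obtain
\[
 |G(p)-G(p')|
   \le O(\rho)+M\bigl(|z_k|^{n-2}+|k|\,|y|^{n-2}\bigr)(2\rho+\eta).
\]
Now \eqref{eq:contraction} gives \eqref{eq:improve}.
\end{proof}

We extend $G$ to a Lipschitz function on $\RR^2/\Lambda$. We extend $g$ to
$\RR^3$ by $g(x,y,z)=z^nG(x/z,y/z)$ and $g(x,y,0)=0$. This function is
continuous and $\Omega$ is dense, so
\eqref{eq:g-symmetry}--\eqref{eq:g-y} hold at all real points.

\section{Fourier coefficients}\label{sec:fourier}

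We prove that the variables of $G$ separate. Besides \eqref{eq:g-norm},
the argument needs a second family of relations among the Fourier
coefficients, which comes from comparing \eqref{eq:g-x} with
\eqref{eq:g-y}.

Put $e(\tau)=\exp(2\pi\sqrt{-1}\,\tau)$. In the coordinates $\tau=x$ and
$\alpha=x+y$, the lattice $\Lambda$ becomes $\ZZ\times3\ZZ$. We therefore
have an absolutely convergent expansion
\[
 G(\tau,\alpha-\tau)=\sum_{j\in\ZZ}G_j(\alpha)e(j\tau),\qquad
 G_j(\alpha)=\int_0^1G(\tau,\alpha-\tau)e(-j\tau)\,d\tau,
\]
in which each $G_j$ is Lipschitz and has period three.

\begin{lemma}\label{lem:zeros}
For all integers $w$ and $j$ with $j\ne0$, we have $G_j(w/j)=0$.
\end{lemma}
\begin{proof}
\smallskip\noindent\emph{A reciprocity law.}
Put $L(w,j)=j^{n+1}G_j(w/j)$ for $j\ne0$, and $L(w,0)=0$. We claim that
\begin{equation}\label{eq:L}
 L(w+3j,j)=L(w,j)=L(w,j-w).
\end{equation}
The first equality is the periodicity of $G_j$. For the second, fix $w$
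and set $\kappa_j(z)=g(z,w-z,j)$. For $j\ne0$, the substitution $z=j\tau$
shows that the periodic function $\kappa_j(z)e(-z)$ has mean value
$j^nG_j(w/j)$. Thus $j\kappa_j(z)e(-z)$ has mean value $L(w,j)$ for every
integer $j$.

Let $x,y$ be integers with $x+y=w$. Compute $g(x,y,z)-g(x,y,z-xy)$ by
telescoping \eqref{eq:g-x}, and again by telescoping \eqref{eq:g-y}.
Comparing the results shows that
\[
 \sum_{0\le i<y}\kappa_y(z-ix)+\sum_{0\le i<x}\kappa_{-x}(z-iy)
\]
is a polynomial in $z$. It is bounded, and hence constant. Multiply by
$e(-z)$ and take mean values, which are unaffected by the integer shifts.
We get $L(w,y)-L(w,-x)=0$, which proves \eqref{eq:L}.

\smallskip\noindent\emph{Reduction to $w=0$.}
Suppose that $wj\ne0$. If $|w|<2|j|$, then one of $j\pm w$ is smaller than
$j$ in absolute value. Otherwise, one of $w\pm3j$ is smaller than $w$ in
absolute value. So \eqref{eq:L} leads from any pair to a pair with a zero
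entry. Write $(w,j)=d\cdot(s,t)$ with $s,t$ coprime. The steps act on
$(s,t)$ and end at $(\pm1,0)$ or $(0,\pm1)$. They preserve $s$ modulo
three, and they also preserve $t$ modulo three if $3\mid s$. In that case
we choose the sign of $d$ so that $t\equiv1\pmod3$. For $j\ne0$ and
$t\mid j$, we conclude that
\begin{equation}\label{eq:reduction}
 G_j(s/t)=
 \begin{cases}
  0,&s\not\equiv0\pmod3,\\
  t^{-n-1}G_{j/t}(0),&(s,t)\equiv(0,1)\pmod3.
 \end{cases}
\end{equation}

\smallskip\noindent\emph{The values at zero.}
For a nonzero integer $m$, put
\[
 S(m)=\sum_{\substack{r\in\ZZ\\ r\equiv1\ (3)}}G_{mr}(0).
\]
For $\theta=0,1,2$, the map $(x,y)\mapsto(-y,x-y)$ permutes the finite set
$m^{-1}\bigl(\ZZ^2+(\theta/3,-\theta/3)\bigr)/\Lambda$. By
\eqref{eq:g-norm}, the sum of $G$ over this set is zero. Its points are
given by $\tau\in m^{-1}(\ZZ+\theta/3)$ modulo one and
$\alpha\in m^{-1}\ZZ$ modulo three. Summing first over $\tau$, we find
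that $\sum_\alpha\sum_{r\in\ZZ}G_{mr}(\alpha)e(r\theta/3)=0$. The three
values of $\theta$ separate the classes of $r$ modulo three, so
\[
 \sum_{\alpha\in m^{-1}\ZZ/3\ZZ}\ \sum_{r\equiv1\ (3)}G_{mr}(\alpha)=0.
\]
The class $\alpha=0$ contributes $S(m)$. By \eqref{eq:reduction}, every
other class contributes either zero or $t^{-n-1}S(m/t)$, where $t\mid m$
and $|t|>1$. Induction on $|m|$ gives $S(m)=0$ for all $m\ne0$.

Finally, we sieve. Let $N$ be a positive integer, and let $\mu$ be the
M\"obius function. Each positive integer prime to three is congruent to
one modulo three for exactly one choice of sign. Summing over divisors of
both signs, we therefore have
\[
 0=\sum_{\substack{d\mid N!\\ d\equiv1\ (3)}}\mu(|d|)S(md)
  =\sum_{\substack{r\equiv1\ (3)\\ \gcd(r,N!)=1}}G_{mr}(0).
\]
Apart from $r=1$, the last sum has only terms with $|r|>N$. By absolute
convergence, it tends to $G_m(0)$ as $N\to\infty$. Hence $G_m(0)=0$, and
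\eqref{eq:reduction} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:separation}
We have $G(x,y)=G(x,0)+G(0,y)-G(0,0)$.
\end{proposition}
\begin{proof}
The characters of $\RR^2/\Lambda$ are the functions $e((ax+by)/3)$, where
$a,b$ are integers with $a\equiv b\pmod3$. Let $c(a,b)$ be the
corresponding Fourier coefficients of $G$. By Fej\'er's theorem, it
suffices to show that $c(a,b)=0$ when $ab\ne0$.

\smallskip\noindent\emph{Two relations.}
Equation~\eqref{eq:g-norm} gives
\begin{equation}\label{eq:c-three}
 c(a,b)+c(b,-a-b)+c(-a-b,a)=0.
\end{equation}
Suppose next that $a-b=3j\ne0$. The absolutely convergent Fourier series
of $G_j$ is $\sum_s c(s+3j,s)e(s\alpha/3)$. By Lemma~\ref{lem:zeros}, it
vanishes at $\alpha=w/j$ for every integer $w$. Multiplying by
$e(-bw/(3j))$ and summing over $w$ modulo $3j$ gives
\begin{equation}\label{eq:c-progression}
 \sum_{k\in\ZZ}c\bigl(a+k(a-b),\,b+k(a-b)\bigr)=0.
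\end{equation}

\smallskip\noindent\emph{The forest.}
If $ab>0$, define the \emph{children} of $(a,b)$ to be the other two pairs
in \eqref{eq:c-three}. Their entries have negative product. If $ab<0$,
define them to be the pairs with $k\ne0$ in \eqref{eq:c-progression}.
Their entries have positive product. In both cases, the children have
larger norm than their parent, and
\begin{equation}\label{eq:children}
 |c(\xi)|\le\sum_{\xi'\text{ a child of }\xi}|c(\xi')|.
\end{equation}
Among three numbers with sum zero, at most one pair has positive product.
In an arithmetic progression, at most one pair of consecutive terms has
negative product. Hence no pair has two parents, and the descendants of a
given pair form a tree.

\smallskip\noindent\emph{The cutset estimate.}
Fix a pair $\xi_0$ with nonzero entries and an integer $R\ge|\xi_0|$.
Apply \eqref{eq:children} to $\xi_0$, and then successively to its
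finitely many descendants of norm at most $R$. This gives
\[
 |c(\xi_0)|\le\sum_{\xi\in T}|c(\xi)|,
\]
where $T$ is the set of descendants that have norm greater than $R$ and a
parent of norm at most $R$. By the description of the children, every
$(a,b)\in T$ has $|a-b|\le3R$. At most two pairs have a given difference
$a-b$ and a given norm, so
\[
 \sum_{\xi\in T}|\xi|^{-2}\le(6R+1)\sum_{\nu>R}\frac2{\nu^2}\le14.
\]
The Cauchy--Schwarz inequality now yields
\[
 |c(\xi_0)|^2\le14\sum_{|\xi|>R}|\xi|^2|c(\xi)|^2.
\]
By Proposition~\ref{prop:lipschitz} and \eqref{eq:energy}, the right side
tends to zero as $R\to\infty$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

It remains to recover $f$ from $g$ and to identify its restriction to
$z=0$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:classification}]
First let $f$ be a rational homogeneous solution of degree $n$. By
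Lemma~\ref{lem:divisible}, we may assume that $n\ge6$. Replacing $x$ by
$x+z$ in \eqref{eq:g-x} gives
\[
 f(x,y,z)=g(x+z,y,z)-g(x+z,y,-x)+g(z,x+y,y).
\]
By Proposition~\ref{prop:separation}, we have
$g(a,b,c)=g(a,0,c)+g(0,b,c)-g(0,0,c)$ on $\RR^3$. Substituting this into
the three terms writes $f$ as a sum of functions, each of which omits one
of $x,y,z$. Every such function is killed by $(1-Z_x)(1-Z_y)(1-Z_z)$,
where $Z_x$ sets $x$ equal to zero, and similarly for $y$ and $z$. On a
polynomial, this operator retains exactly the monomials divisible by
$xyz$. Hence $f$ has no such monomial.

The homogeneous components of a solution over $F$ are again solutions. In
each degree, \eqref{eq:cyclic} and \eqref{eq:norm} form a finite linear
system with rational coefficients. Thus every solution $f$ over $F$ is an
$F$-linear combination of rational homogeneous solutions. It therefore has
no monomial divisible by $xyz$, which is the first assertion of
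Theorem~\ref{thm:main}. It also satisfies $f(-y,x,y)=0$, by
Lemma~\ref{lem:divisible}.

Put $q(x,y)=f(x,y,0)$. Equation~\eqref{eq:norm} gives $f(0,0,z)=0$, so $f$
vanishes on all three axes by \eqref{eq:cyclic}. Each monomial of $f$ then
involves exactly two variables, and \eqref{eq:cyclic} gives
\eqref{eq:cyclic-sum}. The polynomial $q$ vanishes on the axes, and its
three-term relation is \eqref{eq:norm} at $z=0$. Moreover, we have
\[
 0=f(-y,x,y)=q(-y,x)+q(x,y)+q(y,-y).
\]
Setting $x=0$ shows that the last term is zero. Hence $q$ satisfies all of
\eqref{eq:period}. Two applications of the two-term relation give
$q(-x,-y)=q(x,y)$. Thus $f$ has no component of odd degree, and
Theorem~\ref{thm:main} is proved.

Conversely, let $q$ satisfy \eqref{eq:period}, and define $f$ by
\eqref{eq:cyclic-sum}. Then $f$ is cyclic and $f(x,y,0)=q(x,y)$. In the
expansion of \eqref{eq:norm}, the terms without $z$ cancel by the
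three-term relation. The others form the sums $q(z,s)+q(-s,z)$ for $s=x$,
$-y$, and $y-x$, which vanish by the two-term relation. So $f$ is a
solution. Finally, $f$ is symmetric or alternating exactly when $q$ is.
Since $q(y,x)=-q(-x,y)=-q(x,-y)$, this happens exactly when $q$ is odd or
even in each variable, respectively.
\end{proof}

\end{document}
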